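\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\Isom{\mathsf{Isom}}
\def\Sim{\mathsf{Sim}}
\def\Ad{\mathrm{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On generalized Inoue--Bombieri manifolds: an averaging argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flamencourt and Zeghib proved that generalized Inoue--Bombieri manifolds, which are compact quotients of $\R^q \times N$ by subgroups of $\Sim(\R^q) \times \Isom(N)$, are the same as LCP manifolds. We obtain both directions of this equivalence from one elementary construction: the conformal factor is the average of an equivariant function over large balls of $\R^q$. As an application, we give a short proof of their Bieberbach rigidity theorem for symmetric $N$. Neither proof uses the structure theory of LCP manifolds.
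\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{GIB manifolds} The surfaces of type $S^0$ found by Inoue \cite{Inoue} and Bombieri have universal cover $\C \times \H^2$. Their deck transformations preserve the hyperbolic metric of the second factor, but preserve the flat metric of the first one only up to scale. Flamencourt and Zeghib \cite{FZ, FZ2} turned this feature into a definition. In what follows, manifolds are connected, $q \ge 1$, and $\Sim$ denotes the group of similarities.

\begin{definition} \label{DefGIB}
Let $(N,g_N)$ be a Riemannian manifold and let $\Gamma \subset \Sim(\R^q) \times \Isom(N)$ be a discrete group whose action on $\R^q \times N$ is free, proper and cocompact. If some element of $\Gamma$ is not isometric on $\R^q$, then $\Gamma \backslash (\R^q \times N)$ is called a generalized Inoue--Bombieri (GIB) manifold.
\end{definition}

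\subsection{LCP manifolds} A second class of quotients comes from conformal geometry. A conjecture of Belgun and Moroianu on the holonomy of closed Weyl connections \cite{BM} led to a counterexample by Matveev and Nikolayevsky \cite{MN}, and then to the structure theorems of Kourganoff \cite{Kou}. The manifolds singled out by these works were named in \cite{Fla}.

\begin{definition} \label{DefLCP}
Let $(N,g_N)$ be a simply connected, irreducible, non-complete Riemannian manifold and let $\Gamma \subset \Sim(\R^q) \times \Sim(N)$ be a discrete group whose action on $\R^q \times N$ is free, proper and cocompact. If each element of $\Gamma$ has the same ratio on both factors, and this ratio is not always $1$, then $\Gamma \backslash (\R^q \times N)$ is called a locally conformally product (LCP) manifold.
\end{definition}

Our main purpose is to give a simple proof that the two classes agree \cite[Theorem 1.4]{FZ}:

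\begin{theorem}[GIB-LCP equivalence, Flamencourt--Zeghib] \label{Equivalence}
Let $M = \Gamma \backslash (\R^q \times N)$.
\begin{enumerate}
\item If $M$ is GIB, there is a smooth function $f : N \to \R$ such that $\Gamma$ acts on $\R^q \times (N, e^{2f} g_N)$ by similarities, not all of which are isometries. Moreover, $M$ is an LCP manifold.
\item If $M$ is LCP, there is a smooth function $f : N \to \R$ such that $\Gamma \subset \Sim(\R^q) \times \Isom(N, e^{2f} g_N)$. Hence $M$ is a GIB manifold.
\end{enumerate}
\end{theorem}

The known proofs treat the two directions separately. For (1), the authors of \cite{FZ} embed $\Gamma$ in $\Isom(N)$, prove a uniform lower bound on the displacement of the elements of ratio different from $1$, extend the ratio to the closure of $\Gamma$, and integrate against the Haar measure of this closure. For (2) they refer to two earlier proofs. The one in \cite[Proposition 3.6]{Fla} proceeds by convolution and smoothing. The simpler one, by Moroianu and Pilca \cite{MP}, averages over a compact abelian group whose existence rests on Kourganoff's structure results \cite[Lemmas 4.1, 4.13 and 4.18]{Kou}.

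We show that it is enough to average over $\R^q$ itself. Both directions ask for an equivariant function on $N$. Such a function obviously exists on $\R^q \times N$, it turns out to be bounded along $\R^q$, and its mean over $\R^q$ is the required function. No closure of $\Gamma$, Haar measure or smoothing is involved.

Several ingredients have a history. The idea of averaging an equivariant function is that of \cite{MP}, and our way of taking the mean is the classical Krylov--Bogolyubov argument. In direction (1), boundedness comes from evaluating at the fixed point of a strict similarity of $\R^q$, a point already used in \cite[Lemma 2.2]{FZ}. In direction (2), boundedness is known \cite[Lemma 3.4]{Fla}. We reprove it using the distance to the metric boundary, a tool found in \cite{Fried, BM}.

Definition~\ref{DefLCP} also requires $N$ to be irreducible, a point which is left aside in \cite{FZ}. We settle it directly: when $N$ is simply connected, the function in (1) can be chosen so that $(N, e^{2f} g_N)$ is irreducible and non-complete.

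\subsection{Bieberbach rigidity} The equivariant function also gives quick access to the rigidity theorem \cite[Theorem 1.5]{FZ}:

\begin{theorem}[Bieberbach rigidity, Flamencourt--Zeghib] \label{Rigidity}
Let $N$ be a simply connected symmetric space and let $\Gamma \subset \Sim(\R^q) \times \Isom(N)$ be a discrete group acting properly and cocompactly on $\R^q \times N$. Then some finite-index subgroup of $\Gamma$ is a cocompact lattice in a closed connected subgroup $L \subset \Sim(\R^q) \times \Isom(N)$ whose action on $\R^q \times N$ is proper and transitive.
\end{theorem}

We use the same group $L$ as \cite{FZ}, but the verification is different. In \cite{FZ}, the inclusion $\Gamma \subset L$ is derived from Kourganoff's structure results, while here it expresses the unimodularity of a group containing a lattice. A fixed point argument for triangular matrices replaces the use of algebraic groups and of Montgomery's theorem on compact transitive subgroups, and it covers the Euclidean factor of $N$ at the same time. The results of \cite{FZ} on leaf closures and on negative curvature are not revisited.

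\subsection{Organization of the paper} Section~\ref{SectionEquivalence} contains the whole proof of Theorem~\ref{Equivalence}. Section~\ref{SectionRigidity} is devoted to Theorem~\ref{Rigidity}.

\section{Equivariant functions on product manifolds} \label{SectionEquivalence}

A diffeomorphism $\phi$ of a Riemannian manifold $(N,g)$ is a similarity of ratio $\lambda > 0$ if $\phi^* g = \lambda^2 g$. Similarities preserve the Levi-Civita connection. On a complete manifold, a similarity of ratio $\lambda \neq 1$ has a fixed point, since it or its inverse is a contraction.

Let $\tilde M := \R^q \times (N,g_N)$ and let $\Gamma \subset \Sim(\R^q) \times \Sim(N)$ be a discrete group acting properly and cocompactly on $\tilde M$, not necessarily freely. We write $\gamma = (\gamma_E, \gamma_N)$ and we denote by $\rho(\gamma)$ the ratio of $\gamma_E$. We fix a compact set $K$ with $\Gamma \cdot K = \tilde M$. Every continuous $\Gamma$-invariant function on $\tilde M$ is then bounded.

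Given a homomorphism $c : \Gamma \to \R$, a function $w$ on $\tilde M$ or on $N$ is {\em $c$-equivariant} if $w \circ \gamma = w + c(\gamma)$ for all $\gamma \in \Gamma$. Everything will follow from:

\begin{proposition} \label{mainProp}
There is a smooth $c$-equivariant function on $N$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma$ acts isometrically on $N$, and $c$ vanishes on $\ker \rho$;
\item[(b)] $N$ is non-complete, each $\gamma_N$ has ratio $\rho(\gamma)$, and $c = \log \rho$.
\end{itemize}
\end{proposition}

\subsection{Averaging over the flat factor} Choose a smooth compactly supported function $\beta \ge 0$ on $\tilde M$ which is positive on $K$, and set
\[
u := \log \sum_{\gamma \in \Gamma} e^{-c(\gamma)} \, \beta \circ \gamma .
\]
The sum is locally finite and positive, so $u$ is a smooth $c$-equivariant function on $\tilde M$. We denote by $\nabla^k u$ the $k$-th covariant derivative of $u(x,y)$ with respect to $y \in N$ alone.

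\begin{lemma} \label{bounded}
In both cases, for every $k \ge 0$ and every compact set $B \subset N$, the function $|\nabla^k u|$ is bounded on $\R^q \times B$.
\end{lemma}
\begin{proof}
For $k \ge 1$, the tensor $\nabla^k u$ is $\Gamma$-invariant.

(a) Here its norm is invariant too, hence bounded by a constant $C_k$. It remains to bound $u$. We claim that
\begin{equation} \label{Lipschitz}
|c(\gamma)| \le C_1 \, d_N(y, \gamma_N y) \qquad \text{for all } \gamma \in \Gamma, \ y \in N.
\end{equation}
If $\rho(\gamma) = 1$, then $c(\gamma) = 0$. Otherwise $\gamma_E$ fixes some $a \in \R^q$, so that $c(\gamma) = u(a, \gamma_N y) - u(a,y)$, and $u(a, \cdot)$ is $C_1$-Lipschitz. This proves the claim. Now write $(x,y) \in \R^q \times B$ as $\gamma(x',y')$ with $(x',y') \in K$. By \eqref{Lipschitz},
\[
|u(x,y)| \le |u(x',y')| + |c(\gamma)| \le \max_K |u| + C_1 \, d_N(y',y),
\]
and both $y$ and $y'$ stay in compact sets.

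(b) Let $\hat N$ be the metric completion of $N$ and let $\delta(y)$ be the distance from $y$ to the non-empty set $\hat N \setminus N$. The function $\delta$ is continuous, and it is positive because small closed balls around $y$ are compact. Similarities extend to $\hat N$, so $\delta \circ \gamma_N = \rho(\gamma) \delta$. Therefore $u - \log \delta$ and $\delta^k |\nabla^k u|$, $k \ge 1$, are continuous $\Gamma$-invariant functions on $\tilde M$. They are thus bounded, and the lemma follows.
\end{proof}

For a bounded continuous function $\varphi$ on $\R^q$, let $A_t(\varphi)$ be its average over the ball of center $0$ and radius $e^t$, and put
\[
m_T(\varphi) := \frac{1}{T} \int_0^T A_t(\varphi) \, dt \qquad (T > 0).
\]

\begin{lemma} \label{mean}
For any $s \in \Sim(\R^q)$, one has $m_T(\varphi \circ s) - m_T(\varphi) \to 0$ as $T \to +\infty$.
\end{lemma}
\begin{proof}
Let $e^\ell$ be the ratio of $s$. Then $A_t(\varphi \circ s)$ and $A_{t+\ell}(\varphi)$ are the averages of $\varphi$ over the balls of radius $e^{t+\ell}$ centered at $s(0)$ and at $0$. The relative volume of their symmetric difference tends to $0$, so $A_t(\varphi \circ s) - A_{t+\ell}(\varphi) \to 0$ as $t \to +\infty$. Finally, replacing $A_t$ by $A_{t+\ell}$ changes $m_T(\varphi)$ by at most $2 |\ell| \sup |\varphi| / T$.
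\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainProp}]
Set $f_T(y) := m_T(u(\cdot, y))$. As $m_T$ is integration against a compactly supported probability measure, Lemma~\ref{bounded} bounds each derivative of $f_T$ on compact sets, uniformly in $T$. By the Arzel\`a--Ascoli theorem, $f_T$ converges to a smooth function $f$ along some sequence $T_i \to +\infty$. Apply $m_T$ to the identity $u(\gamma_E \, \cdot, \gamma_N y) = u(\cdot, y) + c(\gamma)$. By Lemma~\ref{mean} for the bounded function $\varphi = u(\cdot, \gamma_N y)$, we get
\[
f_T(\gamma_N y) + o(1) = f_T(y) + c(\gamma).
\]
In the limit, $f$ is $c$-equivariant.
\end{proof}

\subsection{Proof of Theorem~\ref{Equivalence}} In both parts of the theorem, Proposition~\ref{mainProp} provides a smooth function $f$ on $N$ with $e^{2f} \circ \gamma_N = \rho(\gamma)^2 e^{2f}$. If $M$ is LCP, then $e^{-2f} g_N$ is $\Gamma$-invariant, which proves (2). If $M$ is GIB, then $\gamma_N$ has ratio $\rho(\gamma)$ for $h := e^{2f} g_N$, which proves the first assertion of (1).

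It remains to meet the conditions imposed on $N$ in Definition~\ref{DefLCP}. Replacing $N$ by its universal cover and $\Gamma$ by the group of all lifts of its elements does not change $M$, so we assume that $N$ is simply connected. The next lemma then completes the proof.

\begin{lemma}
The metric $h$ is non-complete, and the $\log \rho$-equivariant function $f$ can be chosen so that $h$ is irreducible and non-flat.
\end{lemma}
\begin{proof}
Pick $\gamma \in \Gamma$ with $\rho(\gamma) < 1$, and let $a$ be the fixed point of $\gamma_E$. If $h$ were complete, $\gamma_N$ would have a fixed point too, and the action of $\Gamma$ would not be free.

Next, $n := \dim N \ge 2$. Otherwise a subgroup $\Gamma'$ of index at most $2$ acts on $N$ by commuting maps, and after squaring $\gamma$ we have $\gamma \in \Gamma'$. For $\eta \in \Gamma'$, the points $\gamma^k \eta \gamma^{-k}(a,y) = (\gamma_E^k \eta_E a, \eta_N y)$ converge to $(a, \eta_N y)$. Orbits are closed and discrete, so $\eta_E a = a$. Then $e^{-f(y)} |x - a|$ is $\Gamma'$-invariant and unbounded, which contradicts cocompactness.

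Since $\Gamma = \pi_1(M)$ is finitely generated, $\rho(\Gamma)$ is a non-trivial free abelian group. Hence there is a non-zero homomorphism $c : \Gamma \to \Z$ vanishing on $\ker \rho$. Let $v$ be a smooth $c$-equivariant function on $N$, given by Proposition~\ref{mainProp}(a). It is not constant, so $dv \neq 0$ at some point $p$, and we may assume $v(p) = 0$. The function $\psi := \sin^2(\pi v)$ is $\Gamma$-invariant, so $f + t\psi$ is $\log \rho$-equivariant for every $t \in \R$.

At $p$ we have $\psi = 0$, $d\psi = 0$ and $\mathrm{Hess}\, \psi = 2\pi^2 dv \otimes dv$. Take an $h$-orthonormal basis $(e_i)$ of $T_pN$ with $e_1$ proportional to the gradient of $v$. By the formula for a conformal change \cite[Theorem 1.159]{Besse}, the curvature $R_t$ of $e^{2t\psi} h$ satisfies at $p$
\[
R_t(e_1, e_j) = R_0(e_1, e_j) - 2\pi^2 t \, |dv|_h^2 \; e_1 \wedge e_j \qquad (2 \le j \le n),
\]
where $(X \wedge Y)Z = h(Y,Z)X - h(X,Z)Y$. The endomorphisms $e_1 \wedge e_j$ generate $\mathfrak{so}(n)$, so they have no common invariant subspace other than $0$ and $T_pN$. This is an open condition, because Grassmannians are compact. For large $t$, it is therefore shared by the endomorphisms $t^{-1} R_t(e_1,e_j)$, which are moreover non-zero. A holonomy-invariant subspace is invariant under the curvature endomorphisms, so $e^{2t\psi} h$ is irreducible and non-flat.
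\end{proof}

\section{Bieberbach rigidity} \label{SectionRigidity}

In this section, $\Gamma \subset \Sim(\R^q) \times \Isom(N)$ is a discrete group acting properly and cocompactly on $\tilde M$. Recall that $G := \Isom(N)$ is a Lie group acting properly on $N$. Let $\bar P$ be the closure of the projection of $\Gamma$ to $G$, and let $\mathfrak p \subset \mathfrak g$ be the Lie algebras of $\bar P \subset G$.

\subsection{The ratio as a determinant} Here $N$ need not be symmetric. For a closed subgroup $H \subset G$ and a continuous homomorphism $\chi : H \to \R^*_+$, we consider the closed subgroup
\[
L(H,\chi) := \{ (s,h) \in \Sim(\R^q) \times H \ \vert \ s \text{ has ratio } \chi(h) \} \simeq \Isom(\R^q) \rtimes H .
\]

\begin{lemma} \label{proper}
The group $L(H,\chi)$ acts properly on $\tilde M$. If it contains $\Gamma$, then $\Gamma$ is a cocompact lattice in it.
\end{lemma}
\begin{proof}
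Consider the elements $(s,h)$ sending some point of a given compact set back into this set. Then $h$ stays in a compact subset of $H$. So the ratio $\chi(h)$ of $s$ stays in a compact subset of $\R^*_+$, and $s$ stays in a compact subset of $\Sim(\R^q)$. This is properness. If $\Gamma \subset L(H,\chi)$ and $z \in \tilde M$, the compact set $\{ l \in L(H,\chi) \ \vert \ lz \in K \}$ meets every coset $\Gamma l$.
\end{proof}

\begin{lemma} \label{determinant}
For any $\gamma \in \Gamma$, one has $\rho(\gamma)^q \, |\det (\Ad_{\gamma_N} \vert_{\mathfrak p})| = 1$.
\end{lemma}
\begin{proof}
Let $f$ be a $\log \rho$-equivariant function given by Proposition~\ref{mainProp}(a). For $p \in \bar P$, the function $f \circ p - f$ is a limit of constants, hence a constant. Thus $\bar \rho(p) := e^{f \circ p - f}$ is a continuous homomorphism $\bar P \to \R^*_+$, and $\Gamma$ is a lattice in $L(\bar P, \bar \rho)$ by Lemma~\ref{proper}.

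A Lie group containing a lattice is unimodular \cite[Remark 1.9]{Rag}, so $|\det \Ad_\gamma| = 1$ on the Lie algebra of $L(\bar P, \bar \rho)$. On the ideal $\R^q \rtimes \mathfrak{so}(q)$, the determinant of $\Ad_\gamma$ has absolute value $\rho(\gamma)^q$. On the quotient $\mathfrak p$, the induced map is $\Ad_{\gamma_N} \vert_{\mathfrak p}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Rigidity}} As in \cite{FZ}, we introduce
\[
H := \{ h \in G \ \vert \ \Ad_h \mathfrak p = \mathfrak p \}, \qquad \chi(h) := |\det (\Ad_h \vert_{\mathfrak p})|^{-1/q}.
\]
The closed subgroup $H$ contains $\bar P$, and Lemma~\ref{determinant} says that $\Gamma \subset L(H,\chi)$.

For semisimple $G$, the following lemma belongs to the known theory of cocompact subgroups (see \cite{Witte}, and \cite{FZ2} for GIB manifolds). We deduce it from Vinberg's real version of the Borel fixed point theorem \cite{Vin}, whose proof we include.

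\begin{lemma} \label{transitive}
If $N$ is a simply connected symmetric space without compact factor, then $H$ acts transitively on $N$.
\end{lemma}
\begin{proof}
Write $N = \R^k \times N'$ with $N'$ of non-compact type, so that $G = \Isom(\R^k) \times \Isom(N')$. The solvable factor $S'$ of an Iwasawa decomposition of the identity component of $\Isom(N')$ is transitive on $N'$, and its adjoint action is upper triangular with positive diagonal in some basis \cite[Chapter VI]{Hel}. Adding the translations of $\R^k$, we obtain a subgroup $S := \R^k \times S'$ of $G$ with the same two properties on $N$ and $\mathfrak g$. The action of $S$ on $V := \Lambda^{\dim \mathfrak p} \mathfrak g$ is then upper triangular with positive diagonal in the induced basis, ordered lexicographically. Let $V_j$ be the span of the first $j$ vectors of this basis.

The group $\bar P$ acts cocompactly on $N$ and $G$ acts properly, so $G/\bar P$ is compact. Hence the $G$-orbit $X \subset \mathbb P(V)$ of the line $\Lambda^{\dim \mathfrak p} \mathfrak p$ is compact. Let $j$ be minimal such that $X$ meets $\mathbb P(V_j)$. Then $X \cap \mathbb P(V_j)$ is a compact $S$-invariant subset of the affine chart $\{ w \in V_j \ \vert \ w_j = 1 \}$, where an element $s \in S$ acts by the matrix $T := s / s_{jj}$. For $w$ in this subset, the sequence $(T^m w)_{m \in \Z}$ is bounded. As the eigenvalues of $T$ are positive, its Jordan form shows that $Tw = w$.

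So $S$ fixes a point of $X$, that is, it preserves $\Ad_g \mathfrak p$ for some $g \in G$. Therefore $H$ contains the transitive group $g^{-1} S g$.
\end{proof}

Now let $N$ be any simply connected symmetric space. Its de Rham decomposition gives $N = N_0 \times N_c$ and $\Isom(N) = \Isom(N_0) \times \Isom(N_c)$, where $N_c$ is compact and $N_0$ has no compact factor. By compactness of $N_c$, the image of $\Gamma$ in $\Sim(\R^q) \times \Isom(N_0)$ is discrete and acts properly and cocompactly on $\R^q \times N_0$. Let $H$ and $\chi$ be associated with this image, and extend $\chi$ trivially to $\Isom(N_c)$. By Lemmas~\ref{proper}, \ref{determinant} and~\ref{transitive}, the group
\[
L' := L(H \times \Isom(N_c), \chi)
\]
acts properly and transitively on $\tilde M$ and contains $\Gamma$ as a cocompact lattice.

Since $\tilde M$ is connected, the identity component $L$ of $L'$ is still transitive. Thus $L'$ is the product of $L$ and the stabilizer of a point. This stabilizer is compact, so $L$ has finite index in $L'$. Consequently, $\Gamma \cap L$ has finite index in $\Gamma$ and is a cocompact lattice in $L$, which proves Theorem~\ref{Rigidity}. \qed

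\end{document}
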